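\documentclass[12pt]{amsart}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\la}{\lambda}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\theoremstyle{definition}
\newtheorem{rem}[theo]{{\sc Remark}}

\title[Complex zeros without WKB expansions]{Complex zeros of 1D Schr\"odinger eigenfunctions without WKB expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short elementary proof of Hezari's theorem that, for a polynomial potential, every semi-classical limit distribution of the complex zeros of eigenfunctions is $1/\pi$ times the Agmon length on finitely many level curves of the real part of the action. One integration by parts, along the chord joining two zeros, shows that the zeros line up and that no mass collects at the turning points. Rescaling at a single zero gives their spacing. No asymptotic solutions are constructed, and no potential theory is used. The proof also covers complex potentials, multiple turning points and arbitrary solutions.
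\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a real polynomial of even degree with positive leading coefficient, and consider the operator $-h^2\frac{d^2}{dx^2}+V$ at a fixed energy $E$. In terms of $\la=1/h$ and $q=V-E$, its eigenvalue equation is
\begin{equation}\label{Sch}
y''=\la^2 q\,y .
\end{equation}
If $E>\min V$, this equation has a non-zero solution $y_n\in L^2(\R)$ along a sequence $\la_n\to\infty$. Each $y_n$ extends to an entire function with simple zeros, and we count these zeros by the measure
$$ Z_n=\frac{1}{\la_n}\sum_{y_n(z)=0}\delta_z . $$
A \textit{zero limit measure} is a limit of a subsequence of $\{Z_n\}$, tested against functions in $C_c^\infty(\C)$. It is a positive Radon measure. The zeros of $q$ are called \textit{turning points}, and $S(z_0,z)=\int_{z_0}^z\sqrt{q(t)}\,dt$ is the \textit{action}.

Assuming that the turning points are simple, Hezari \cite[Theorem 1.1]{He} determined the form of all zero limit measures. Our purpose is to give a simpler proof of his theorem. Several of its hypotheses will play no role, so we state it without them. Canonical domains are defined in Section 2.

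\begin{theo}\label{Main}
Let $q$ be a non-constant complex polynomial, let $0<\la_n\to\infty$, and let $y_n\not\equiv0$ be any solution of $(\ref{Sch})$ with $\la=\la_n$. Then every zero limit measure has the form
\begin{equation}\label{Z}
Z=\frac1\pi\,|\sqrt{q(z)}|\,|d\gamma| ,
\end{equation}
where $|d\gamma|$ is arc length on a finite union $\gamma$ of smooth connected curves $\gamma_m$. Each of these is a level curve
$$ \gamma_m=\{z\in D_m:\ \Re S(z_m,z)=c_m\}, $$
where $D_m$ is a canonical domain, $z_m\in\partial D_m$ is a turning point, $c_m\in\R$, and the action is computed along paths in $D_m$.
\end{theo}

An empty union stands for $Z=0$. This does not occur for the eigenfunctions above: they can be taken real on $\R$, and Sturm's comparison theorem gives at least a constant times $\la_n$ zeros on a fixed interval where $q<0$.

We recall some background. The question comes from Zelditch's work \cite{Z} on the complex zeros of ergodic eigenfunctions. The proof in \cite{He} rests on the complex WKB method of Evgrafov and Fedoryuk \cite{EF,F}. In each canonical domain, $y_n$ is expanded in a basis of solutions with known uniform asymptotics, and the zeros are located from the ratio of the two coefficients. The turning points require a second, finer, asymptotic theorem, valid outside discs that shrink with $\la_n$. Eremenko, Gabrielov and Shapiro \cite{EGS} treated the related high energy limit by combining WKB solutions with the compactness theorem for subharmonic functions, and Giller \cite{G} studied the limiting position of the zeros for further polynomial potentials. For sequences of polynomials there is also a potential-theoretic route to such curves, through a quadratic equation for the Cauchy transform of the limit measure; see for instance \cite{MR}.

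Our proof works with the zeros themselves, in three steps.
\begin{itemize}
\item[1.] In the coordinate $w=S(z_0,z)$, the chord joining two zeros in a fixed rectangle is almost vertical. So these zeros all approach one vertical line.
\item[2.] Magnified by $\la$ about a zero, the solution is close to a multiple of $\sinh$. So each zero has a neighbor about $\pi/\la$ above it and another below it.
\item[3.] In a narrow sector at a turning point, all chords joining zeros have nearly the same direction. So a small disc of radius $r$ contains only $O(1+\la r)$ zeros.
\end{itemize}
Steps 1 and 3 come from the same inequality, Lemma \ref{Chord}. The analytic tools are Wirtinger's inequality, Rouch\'e's theorem, and the continuous dependence of a linear initial value problem on its coefficient.

\begin{rem}
The ingredients are classical. The identity in Lemma \ref{Chord} is Hille's Green's transform \cite[\S11.3]{Hi}, and its combination with Wirtinger's inequality on a segment goes back to Nehari \cite{N}. The change of variables in \S2.3 is Liouville's, and is also used in \cite{EGS}. From \cite{He} we keep the covering by canonical domains, the final Riemann sum, and the idea of a packing argument at the turning points. That paper uses the lower bound for the \textit{length} of a chord between zeros. The simplification here comes from using its \textit{direction} as well. We do not revisit the examples of \cite{He}, in which the constants $c_m$ are computed for quartic potentials.
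\end{rem}

\section{A Review of Canonical Domains}

This section contains standard material which does not involve the limit $\la\to\infty$. We write $S$ for any branch of the action, with any base point.

\subsection{Trajectories and Stokes lines}
Away from the turning points, the maximal curves on which $\Re S$ is constant are the \textit{vertical trajectories}, and those on which $\Im S$ is constant are the \textit{horizontal trajectories}. Only finitely many trajectories end at turning points, and the vertical ones among them are the \textit{Stokes lines}. We use two classical facts.
\begin{itemize}
\item[(a)] The Stokes lines and turning points divide $\C$ into finitely many regions. Each is mapped by $S$ conformally, and homeomorphically up to the boundary, onto a vertical half-plane or a vertical band. See \cite{EF,F} or \cite{EGS}.
\item[(b)] No trajectory is closed, and a horizontal trajectory meets a vertical one at most once. Both statements are cases of the uniqueness of geodesics of a holomorphic quadratic differential in a simply connected domain \cite[\S14]{St}.
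\end{itemize}

\subsection{Canonical domains}
A domain $D$ is \textit{canonical} if a branch of $S$ maps it conformally onto the plane cut along finitely many vertical half-lines. We need the usual covering, which is also the starting point in \cite{He}:

\medskip
\noindent\textit{The complement of the turning points is a finite union of canonical domains $D_m$, each with a turning point $z_m$ on its boundary, such that $S(D_m)$ contains a horizontal line.}
\medskip

For completeness we recall the construction. Given a Stokes line $l$, choose a horizontal trajectory $\sigma$ that crosses $l$ and does not end at a turning point. It traverses every band it enters, and by (b) it never returns to a region. Hence it runs from one half-plane region, through finitely many bands, to another. Let $D$ be the union of the regions and Stokes lines that $\sigma$ meets. The branch of $S$ continued along $\sigma$ lays these regions side by side, and maps each of these Stokes lines onto an open interval of the line separating two of them. So $D$ is canonical, $S(\sigma)$ is a horizontal line, and the tips of the cuts correspond to turning points on $\partial D$. Since $D$ contains $l$ and both adjacent regions, one such domain for each $l$ gives the covering. We take as base point the turning point whose tip is closest to $S(\sigma)$. Then no cut crosses the real axis, as the definition in \cite{He} also requires.

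\subsection{Liouville's transformation}
Let $D$ be canonical, let $\Omega=S(D)$, and let $z(w)$ be the inverse of $w=S(z)$. As $\Omega$ is simply connected, there is a zero-free holomorphic $f$ on $\Omega$ with $f(w)^2=S'(z(w))$. Given a solution $y$ of (\ref{Sch}), put $u(w)=f(w)\,y(z(w))$. Since $\frac{d}{dz}=f^2\frac{d}{dw}$ and $q=f^4$, equation (\ref{Sch}) becomes
\begin{equation}\label{Liouville}
u''=(\la^2+p)\,u,\qquad p=f''/f .
\end{equation}
The function $p$ is holomorphic in $\Omega$ and independent of $\la$. The zeros of $u$ are the images of the zeros of $y$ in $D$, and $|dw|=|\sqrt{q(z)}|\,|dz|$.

\section{Proof of the Theorem}

We begin with the inequality for chords.

\begin{lem}\label{Chord}
Let $Q$ be holomorphic near a segment $[a,b]\subset\C$, $a\neq b$, and let $u\not\equiv0$ solve $u''=Qu$ with $u(a)=u(b)=0$. Then there is a point $Q_*$ in the convex hull of $Q([a,b])$ such that
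$$ (b-a)^2Q_*\in(-\infty,-\pi^2]. $$
\end{lem}

\textsc{Proof of Lemma \ref{Chord}}. Put $z_t=a+t(b-a)$ and $v(t)=u(z_t)$. Multiplying the equation by $\bar v$ and integrating by parts gives
$$ (b-a)^2\int_0^1Q(z_t)\,|v|^2\,dt=-\int_0^1|v'|^2\,dt\le-\pi^2\int_0^1|v|^2\,dt , $$
where the last step is Wirtinger's inequality for functions vanishing at $0$ and $1$. Let $Q_*$ be the mean of $Q(z_t)$ with weight $|v|^2$. \qed

\begin{lem}\label{Rect}
Let $p$ be holomorphic in a domain $\Omega$, let $u_n\not\equiv0$ solve $u''=(\la_n^2+p)u$ in $\Omega$, and suppose that $\mu_n=\la_n^{-1}\sum_{u_n(w)=0}\delta_w$ converges weakly to $\mu$. Let $R=I+iJ$ be an open rectangle with compact closure in $\Omega$. If $w_*\in R\cap\supp\mu$, then $\mu|_R$ is $1/\pi$ times arc length on the segment $R\cap\{\Re w=\Re w_*\}$.
\end{lem}

\textsc{Proof of Lemma \ref{Rect}}. Write $\la=\la_n$, $u=u_n$ and $c=\Re w_*$, and let $n$ be large. Since $p$ is bounded near $\overline R$, all error terms below are uniform over the zeros of $u$ in $R$.

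Let $a\ne b$ be two such zeros. Lemma \ref{Chord} gives $(b-a)^2(\la^2+O(1))=-s^2$ for some $s\ge\pi$, that is, $b-a=\pm i\frac{s}{\la}(1+O(\la^{-2}))$. As $|b-a|$ is bounded,
\begin{equation}\label{Line}
\Re(b-a)=O(\la^{-2}),\qquad |\Im(b-a)|\ge\frac{\pi-o(1)}{\la}.
\end{equation}
Every neighborhood of $w_*$ contains a zero of $u_n$ for all large $n$, because $w_*\in\supp\mu$. Hence all the zeros in $R$ have real part $c+o(1)$.

Next, for a zero $a\in R$, put $v(\zeta)=\la\,u(a+\zeta/\la)/u'(a)$. On the disc $|\zeta|\le4$ we have
$$ v''=(1+O(\la^{-2}))\,v,\qquad v(0)=0,\quad v'(0)=1 , $$
so $v(\zeta)=\sinh\zeta+o(1)$ uniformly there, by continuous dependence on the coefficient. Rouch\'e's theorem on small circles about $\pm i\pi$ shows that $u$ has zeros
\begin{equation}\label{Next}
a^{\pm}=a+\frac{\pm i\pi+o(1)}{\la}.
\end{equation}
Their real parts are $c+o(1)$, so they belong to $R$ whenever their imaginary parts belong to $J$.

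List the zeros in $R$ as $a_1,\dots,a_N$, by increasing imaginary part. Then $\Im a_{k+1}\le\Im a_k^+$, since otherwise $a_k^+$ would be missing from the list. For the same reason $\Im a_1^-$ and $\Im a_N^+$ lie outside $J$. By (\ref{Line}) and (\ref{Next}), the numbers $\Im a_k$ therefore divide $J$ into intervals of length $(\pi+o(1))/\la$ and two end intervals of length $O(1/\la)$. Comparing with a Riemann sum, we get for $\phi\in C_c^\infty(R)$
$$ \mu_n(\phi)=\frac1\la\sum_{k=1}^N\phi(a_k)\longrightarrow\frac1\pi\int_J\phi(c+it)\,dt , $$
as claimed. \qed

\medskip

\textsc{Proof of Theorem \ref{Main}}. Passing to a subsequence, assume that $Z_n\to Z$.

\smallskip
\textit{Away from the turning points.} Fix one of the domains $D_m$ of \S2.2. Let $S=S(z_m,\cdot)$ and $\Omega=S(D_m)$, and let $L\subset\Omega$ be a horizontal line. Every slice $\Omega_c=\Omega\cap\{\Re w=c\}$ is an open interval that meets $L$. By (\ref{Liouville}), Lemma \ref{Rect} applies to the image $\mu$ of $Z|_{D_m}$ under $S$. It shows that the closed subset $\Omega_c\cap\supp\mu$ of $\Omega_c$ is also open in $\Omega_c$. Thus $\supp\mu$ is a union of slices. Any two points of $L$ lie in a thin rectangle with closure in $\Omega$, so by the same lemma there is at most one slice in this union, and $\mu=\frac1\pi|dw|$ on it. Returning to the variable $z$, either $Z|_{D_m}=0$, or for some $c_m$
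$$ Z|_{D_m}=\frac1\pi|\sqrt{q(z)}|\,|d\gamma_m|,\qquad \gamma_m=\{z\in D_m:\ \Re S(z_m,z)=c_m\}. $$
The curve $\gamma_m=S^{-1}(\Omega_{c_m})$ is smooth and connected.

Let $\gamma$ be the union of these finitely many curves. Since $\gamma_m=D_m\cap\supp Z$, the set $\gamma$ is $\supp Z$ with the turning points removed. So the two sides of (\ref{Z}) agree on every $D_m$, and it remains to show that $Z(\{z_0\})=0$ for each turning point $z_0$.

\smallskip
\textit{At the turning points.} Write $q(z)=(z-z_0)^kg(z)$ with $g(z_0)\ne0$. Choose a disc $B$ centered at $z_0$ on which $g\ne0$ and $\arg g$ varies by at most $\pi/4$, and put $M=\sup_B|\sqrt q|$. Divide $B$ into $8(k+1)$ equal sectors, each including its two radii. On such a sector $\Sigma$, $\arg q$ varies by at most $\pi/2$. So for some $\theta$ the values of $q$ on $\Sigma$ lie in the convex set
$$ K=\{\rho e^{i\alpha}:\ 0\le\rho\le M^2,\ |\alpha-\theta|\le\pi/4\}. $$
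Let $a\neq b$ be zeros of $y_n$ in $\Sigma$. Since $\Sigma$ is convex, Lemma \ref{Chord} gives $\la_n^2(b-a)^2q_*\in(-\infty,-\pi^2]$ for some $q_*\in K$. Taking moduli, we get $|b-a|\ge\pi/(\la_nM)$. Taking arguments, we see that $[a,b]$ makes an angle of at most $\pi/8$ with the line $ie^{-i\theta/2}\R$. The orthogonal projections of $a$ and $b$ on this line are thus at distance at least
$$ \frac{\pi\cos(\pi/8)}{\la_nM}>\frac{2}{\la_nM}. $$
A disc $B(z_0,r)\subset B$ projects onto an interval of length $2r$, so $y_n$ has at most $1+\la_nMr$ zeros in $\Sigma\cap B(z_0,r)$. Summing over the sectors,
\begin{equation}\label{Mass}
Z_n\big(B(z_0,r)\big)\le 8(k+1)\Big(Mr+\frac1{\la_n}\Big).
\end{equation}
Hence $Z(\{z_0\})\le\liminf_n Z_n(B(z_0,r))\le8(k+1)Mr$. Letting $r\to0$ completes the proof. \qed

\begin{rem}
The proof of (\ref{Mass}) allows $k=0$, so it applies at every point of $\C$. The measures $Z_n$ are therefore uniformly bounded on compact sets, and zero limit measures always exist.
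\end{rem}

\end{document}
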